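# The branch lengths of growing order in the Kingman coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length of order $r$ in the Kingman $n$-coalescent is the total length of the branches with $r$ leaves below them. Dahmer and Kersting showed that, for fixed $s$, the rescaled lengths of orders $1,\dots,s$ converge weakly to independent standard normal variables. We prove that the total variation distance to the standard normal law equals $1-\exp(-s/(2\log n\log\log n))+o(1)$, uniformly in $s$. Thus normal approximation in total variation holds exactly when $s=o(\log n\log\log n)$. Independence lasts much longer: the first $n^{1/4-\varepsilon}$ lengths are close in total variation to explicit independent compound Poisson variables. We also prove a central limit theorem for weighted sums over all orders, and show that a single length of order $r$ is asymptotically normal if and only if $r=o(\sqrt n)$.

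## 1. Introduction and main results

Kingman's $n$-coalescent [13] is the standard model for the genealogy of $n$ individuals sampled from a large neutral population. It starts from $n$ singleton blocks, and every pair of blocks merges at rate 1. While there are $k$ blocks we say that it is at *level* $k$. It stays there for an exponential time $X_k$ with parameter $\binom k2$. These times are independent of each other and of the sequence of mergers.

Each block is a branch of the genealogical tree, and its size is the *order* of that branch. If $W_k(r)$ denotes the number of blocks of size $r$ at level $k$, the *length of order* $r$ is
$$\mathcal L^{n,r}=\sum_{k=2}^n W_k(r)X_k,\qquad 1\le r<n.$$
Fu [8] found the means $\mu_r=2/r$ and the covariances of these lengths. We put
$$S_{n,s}=\sqrt n\,\bigl(\mathcal L^{n,1}-\mu_1,\dots,\mathcal L^{n,s}-\mu_s\bigr).$$

Janson and Kersting [11] proved that the external length $\mathcal L^{n,1}$ is asymptotically normal. They also showed that the lengths of the longest external branches, multiplied by $\sqrt n$, converge to a Poisson process with intensity $8y^{-3}dy$. Dahmer and Kersting [3] proved that for fixed $s$
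$$\frac{S_{n,s}}{\sqrt{4\log n}}\ \xrightarrow{d}\ N(0,I_s), \tag{1}$$
and applied this to the evolving coalescent in [4]; see also the survey [12]. Schweinsberg and Shuai [15] obtained the analogue of (1) for critical birth and death processes, again for fixed $s$. Growing orders have been studied for the *number* of branches of order $r$, which changes from normal to Poisson behaviour at $r\asymp\sqrt n$ [6, 7, 10].

Our main result strengthens (1) to convergence in total variation and determines how fast $s$ may grow. Let $d_{n,s}$ be the total variation distance between the two sides of (1).

**Theorem 1.** *As $n\to\infty$, uniformly in $1\le s<n$,*
$$d_{n,s}=1-\exp\Bigl(-\frac{s}{2\log n\,\log\log n}\Bigr)+o(1).$$
*In particular, $d_{n,s}\to0$ if and only if $s=o(\log n\log\log n)$. If this condition fails, no sequence of normal laws approximates $S_{n,s}$ in total variation. For fixed $s$, the distance $d_{n,s}$ is of exact order $\log\log n/\log n$.*

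At the threshold, a few coordinates become too large for a normal sample. Kock and Preinerstorfer [14] describe a related transition for sums of independent heavy-tailed vectors. Dependence between the orders plays no part in the breakdown, as the next theorem shows.

Let $\kappa=2e^{\gamma+3/2}$, where $\gamma$ is Euler's constant. Let $Y_1,Y_2,\dots$ be independent centred compound Poisson variables with
$$\mathbb E e^{itY_r}=\exp\int_{\kappa r/\sqrt n}^\infty\bigl(e^{ity}-1-ity\bigr)\frac{8\,dy}{y^3}.$$

**Theorem 2.** *For every $0<\varepsilon<1/4$ there is a $c_\varepsilon<\infty$ such that for $n\ge2$ and $1\le s\le n^{1/4-\varepsilon}$*
$$d_{\rm TV}\bigl(S_{n,s},(Y_1,\dots,Y_s)\bigr)\le c_\varepsilon\frac{\sqrt{\log(2s)}}{\log n}.$$

This is in the spirit of the approximation of the cycle counts of a random permutation by Arratia and Tavaré [1]. We do not claim that the exponent $1/4$ is optimal.

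For linear functionals of the lengths, all orders can be treated at once.

**Theorem 3.** *For each $n$ let $\theta=(\theta_1,\dots,\theta_{n-1})$ be a unit vector, and put*
$$V(\theta)=4\sum_{r:\,\theta_r\ne0}\theta_r^2\,\log^+\frac{n}{r^2\theta_r^2}.$$
*If $V(\theta)\to\infty$, then*
$$\sqrt{\frac n{V(\theta)}}\ \sum_{r=1}^{n-1}\theta_r\bigl(\mathcal L^{n,r}-\mu_r\bigr)\ \xrightarrow{d}\ N(0,1).$$

**Corollary 1.** *(a) Let $d$ be fixed and let $r_1<\dots<r_d$ depend on $n$. If $r_d=o(\sqrt n)$, then*
$$\Bigl(\sqrt{\frac{n}{4\log(n/r_i^2)}}\,\bigl(\mathcal L^{n,r_i}-\mu_{r_i}\bigr)\Bigr)_{i\le d}\ \xrightarrow{d}\ N(0,I_d).$$
*If $r\neq o(\sqrt n)$, then no centring and scaling makes $\mathcal L^{n,r}$ asymptotically standard normal.*

*(b) For every $s=o(n)$,*
$$\sqrt{\frac n{4s\log(n/s)}}\ \sum_{r\le s}\bigl(\mathcal L^{n,r}-\mu_r\bigr)\ \xrightarrow{d}\ N(0,1).$$

Our proofs do not use (1). We read the tree from the root, as is done for the external branches in [11], and compute the Doob martingale of the lengths. This yields Theorem 3.

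For Theorem 2 we divide the tree at a level slightly larger than $\sqrt n$. The part near the root is coupled with independent compound Poisson variables. These turn any bounded test function into a smooth one, with derivative bounds that do not depend on the dimension. The part near the leaves can then be handled by Lindeberg's replacement method. Theorem 1 follows from Theorem 2 and a one-dimensional density expansion.

The lengths govern the site frequency spectrum. If mutations fall on the branches at rate $\vartheta/2$, let $M_r(n)$ be the number of those carried by exactly $r$ individuals. Given the tree, the $M_r(n)$ are independent Poisson variables with means $\vartheta\mathcal L^{n,r}/2$. A Markov kernel does not increase the total variation distance, so Theorem 2 has the following consequence.

**Corollary 2.** *For $s\le n^{1/4-\varepsilon}$ and any $\vartheta=\vartheta_n>0$, the vector $(M_1(n),\dots,M_s(n))$ is within total variation distance $c_\varepsilon\sqrt{\log(2s)}/\log n$ of a vector of independent mixed Poisson variables with parameters $\frac\vartheta2(\mu_r+Y_r/\sqrt n)$.*

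These parameters are positive, because $Y_r\ge-8\sqrt n/(\kappa r)$ and $\kappa>4$.

**Notation.** We write $f\ll g$ or $f=O(g)$ if $|f|\le cg$, where $c$ depends at most on $\varepsilon$. We assume throughout that $n$ is large. For a vector, matrix or tensor, $|\cdot|$ is the square root of the sum of the squared entries. Finally, $(a)_j=a(a-1)\cdots(a-j+1)$.

## 2. Moment computations

We use a classical construction of the mergers; compare [5, 15]. Place the $n$ leaves in a row and cut the $n-1$ gaps between them in uniformly random order. The $k$ intervals present after $k-1$ cuts are the blocks at level $k$. Read backwards, this merges a uniformly chosen pair of neighbours in a uniformly ordered list of blocks, and leaves the list uniformly ordered. So the block sizes evolve as in the coalescent.

Let $\mathcal F_k$ be generated by the first $k-1$ cuts, and write $\mathbb E_k=\mathbb E(\,\cdot\mid\mathcal F_k)$. Let $J_k,J_k'$ be the sizes of the two blocks created in passing from level $k-1$ to level $k$. They are distributed as the first two parts of a uniform composition of $n$ into $k$ parts.

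For $2\le k\le n$ and $1\le r,r'<n$ we abbreviate
$$x=\frac{rk}n,\quad x'=\frac{r'k}n,\quad \lambda(x)=\log\Bigl(1+\frac1x\Bigr),\quad a_k=\frac{2\sqrt n}{k-1},\quad v_{k,r}=\frac{x^{-1/4}e^{-x/8}}{\sqrt n}.$$
We call the case $k=2$, $r+r'=n$ *exceptional*.

**Lemma 1.** *(a) We have $\mathbb EW_k(r)=k\,\mathbb P(J_k=r)$, and*
$$\mathbb P(J_k=r)=\frac{k-1}n\bigl(1+O(x)\bigr),\qquad \mathbb P(J_k=r)\ll\frac kn e^{-x}.$$

*(b) Apart from the exceptional case,*
$$\mathbb P(J_k=r,J'_k=r')\ll\frac{k^2}{n^2}e^{-x-x'},\qquad \mathbb E\,W_k(r)W_k(r')\ll\frac{k^2}n\mathbf 1_{r=r'}+\frac{k^4}{n^2}e^{-x-x'}.$$

*(c) Uniformly in $r\le2n^{1/4}$, we have $\mathbb V(W_k(r))\ll k^2/n$.*

*Proof.* The first part of the composition equals $r$ if one given gap is cut and $r-1$ others are not. The first condition has probability $(k-1)/(n-1)$. Given it, the second has probability between $1-x$ and $e^{-(r-1)(k-2)/n}\le e^{3-x}$. This proves (a).

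For $k\ge3$ and $r+r'<n$, the same argument with two cut gaps gives the first claim of (b). In the other non-exceptional cases the probability is zero. The second claim follows by exchangeability of the parts.

For (c), put $p=\mathbb P(J_k=r)$ and $p_2=\mathbb P(J_k=J_k'=r)$. Then $\mathbb V(W_k(r))\le kp+k^2(p_2-p^2)^+$. If $p_2>0$, then
$$\frac{p_2}{p^2}=\frac{\binom{n-2r-1}{k-3}\binom{n-1}{k-1}}{\binom{n-r-1}{k-2}^2}=\frac{(n-1)_r}{(n-1-r)_r}\cdot\frac{k-2}{k-1}\cdot\frac{(n-k-r+1)_{r-1}}{(n-k)_{r-1}}.$$
Reading $0/0$ as $0$ and using the Cauchy–Schwarz inequality, we obtain
$$\log\frac{p_2}{p^2}\le\frac{r^2}{n-1-2r}-\frac1{k-1}-\frac{(r-1)^2}{n-k}\le\frac{r^2}{n-1-2r}-\frac{r^2}{n-1}\ll\frac1n .$$
This gives (c). ∎

Let $L^{n,r}=\sum_kW_k(r)\,\mathbb EX_k$. We compute its Doob martingale. Consider $r$ consecutive leaves within one block at level $k$, and suppose that $j\in\{0,1,2\}$ of their two ends are still uncut gaps. These leaves form a block at level $l\ge k$ with probability
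$$P_j(l)=\frac{(l-k)_j\,(n-l)_{r-1}}{(n-k)_{r-1+j}}.$$
We set $P_j(l)=0$ if $r-1+j>n-k$. Let $\alpha_{k,r},\beta_{k,r},\beta'_{k,r}$ be the values of $\sqrt n\sum_{l=k}^n\frac{2P_j(l)}{l(l-1)}$ for $j=0,1,2$, and put
$$g_{k,r}(b)=\alpha_{k,r}\mathbf 1_{b=r}+2\beta_{k,r}\mathbf 1_{b>r}+\beta'_{k,r}(b-r-1)^+ .$$
Counting the intervals of length $r$ in each block gives
$$\sqrt n\ \mathbb E_k\sum_{l\ge k}W_l(r)X_l=\sum_b g_{k,r}(b)W_k(b). \tag{2}$$

Hence $\sqrt n\,\mathbb E_kL^{n,r}$ is the sum of an $\mathcal F_{k-1}$-measurable term and
$$\xi_{k,r}=g_{k,r}(J_k)+g_{k,r}(J_k')-g_{k,r}(J_k+J_k').$$
It follows that
$$\sqrt n\,(L^{n,r}-\mu_r)=\sum_{k=2}^n\Delta_{k,r},\qquad \Delta_{k,r}=\xi_{k,r}-\mathbb E_{k-1}\xi_{k,r}. \tag{3}$$
We separate the creation and the destruction of blocks of size $r$ from the remaining terms by writing
$$\xi_{k,r}=\alpha_{k,r}(B_{k,r}-D_{k,r})+\eta_{k,r},\qquad B_{k,r}=\mathbf 1_{J_k=r}+\mathbf 1_{J_k'=r},\quad D_{k,r}=\mathbf 1_{J_k+J_k'=r}.$$

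**Lemma 2.** *We have*
$$0\le a_k-\alpha_{k,r}\ll\frac{r\lambda(x)}{\sqrt n},\qquad \beta_{k,r}+r\beta'_{k,r}\ll\frac{\lambda(x)}{\sqrt n},\qquad \eta_{k,r}\ll\frac{\lambda(x)}{\sqrt n}\mathbf 1_{J_k+J_k'>r}.$$
*Moreover $\sum_r\xi_{k,r}^2\ll a_k^2$, and $\xi_{k,r}$ depends only on $J_k\wedge(r+1)$ and $J'_k\wedge(r+1)$.*

*Proof.* Clearly $0\le\alpha_{k,r}\le a_k$, which gives the first bound when $x\ge1$. For $k=n$ we have $x\ge1$ and $\beta_{k,r}=\beta'_{k,r}=0$. So for the first two bounds we may assume $k<n$. Put $y=(l-k)/(n-k)\le l/n$.

If $x<1$, then $1-P_0(l)\le\min(1,ry)$, and therefore
$$a_k-\alpha_{k,r}\ll\sqrt n\Bigl(\frac1n+\sum_{l\ge k}\frac{\min(1,rl/n)}{l^2}\Bigr)\ll\frac{r\lambda(x)}{\sqrt n}.$$
Whenever $P_j(l)>0$, we have $P_j(l)\le y^j\exp\bigl(-(r-1)\frac{l-k-j}{n-k}\bigr)\ll y^je^{-ry}$. Thus $P_1(l)+rP_2(l)\ll ye^{-ry/2}$, and
$$\beta_{k,r}+r\beta'_{k,r}\ll\frac1{\sqrt n}\sum_{l\ge k}\frac{e^{-r(l-k)/(2n)}}l\ll\frac{\lambda(x)}{\sqrt n}.$$

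Now write $(b-r-1)^+=b-b\wedge(r+1)$. The term $b$ cancels in $\xi_{k,r}$. This gives the bound on $\eta_{k,r}$ and the last assertion. Finally, $\lambda$ is decreasing and square integrable, so $\sum_r\eta_{k,r}^2\ll1/k\ll a_k^2$. ∎

**Lemma 3.** *Put $\hat\xi_{k,r}=a_k(B_{k,r}+D_{k,r})+|\eta_{k,r}|$.*

*(a) We have $\mathbb E\hat\xi_{k,r}\ll v_{k,r}$ and $\mathbb E|\eta_{k,r}\eta_{k,r'}|\ll v_{k,r}v_{k,r'}$. For $r\ne r'$, apart from the exceptional case, both $\mathbb E\,\hat\xi_{k,r}\hat\xi_{k,r'}$ and ${\rm Cov}(\xi_{k,r},\xi_{k,r'})$ are $O(v_{k,r}v_{k,r'})$.*

*(b) For $x\le1$,*
$$\mathbb V(\xi_{k,r})\ll\frac1k\qquad\text{and}\qquad \mathbb V(\xi_{k,r})=\frac8{k-1}+O\Bigl(\frac{r\log^2n}n\Bigr).$$

*(c) For $k\le n/2$,*
$$\mathbb E_{k-1}B_{k,r}\le\frac{4k}n\qquad\text{and}\qquad \mathbb E\Bigl|\mathbb E_{k-1}B_{k,r}-\frac{2(k-1)}n\Bigr|\ll\frac{rk^2}{n^2}.$$

*(d) For $s\le n^{1/4}$, the vectors $\xi_k=(\xi_{k,r})_{r\le s}$ satisfy*
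$$\sum_{k=2}^n\mathbb E\bigl|{\rm Cov}(\xi_k\mid\mathcal F_{k-1})-{\rm Cov}(\xi_k)\bigr|\ll\frac{s^2\log n}{\sqrt n}.$$

*Proof.* (a) Let $\chi_r=B_{k,r}+D_{k,r}$. Summing the bounds of Lemma 1 gives
$$\mathbb ED_{k,r}\ll\frac knxe^{-x},\qquad \mathbb P(J_k+J_k'>r)\ll e^{-x/2},\qquad \mathbb E(\chi_r;J_k+J_k'>r')\ll\frac kne^{-(x\vee x')/2}. \tag{4}$$
For $k=2$ these bounds are immediate, since then $x,x'\le2$ and $D_{2,r}=0$. For $r\ne r'$, prescribing two of $J_k$, $J_k'$, $J_k+J_k'$ determines the pair. So $\mathbb E\chi_r\chi_{r'}\ll(k/n)^2e^{-(x\vee x')}$ outside the exceptional case.

By Lemma 2, each of the product moments in (a) is therefore
$$\ll n^{-1}(1+\lambda(x))(1+\lambda(x'))\,e^{-(x\vee x')/2}\ll v_{k,r}v_{k,r'}.$$
Likewise $\mathbb E\hat\xi_{k,r}\ll n^{-1/2}(1+\lambda(x))e^{-x/2}\ll v_{k,r}$.

(b) We have $\mathbb E(B_{k,r}-D_{k,r})^2=\frac{2(k-1)}n(1+O(x))$ and $\alpha_{k,r}^2=a_k^2(1+O(x\lambda(x)))$. The squared mean and the terms involving $\eta_{k,r}$ are $O(\lambda(x)^2/n)$. Hence
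$$\mathbb V(\xi_{k,r})=\frac8{k-1}+O\Bigl(\frac{x\lambda(x)}k+\frac{\lambda(x)^2}n\Bigr),$$
which implies both claims.

(c) The variable $\mathbb E_{k-1}B_{k,r}=\frac2{n-k+1}\sum_{b>r}W_{k-1}(b)$ is at most $\frac{2(k-1)}{n-k+1}$. This upper bound and the mean both equal $\frac{2(k-1)}n(1+O(x))$.

(d) The vector $\xi_k$ is a function of $(J_k\wedge(s+1),J_k'\wedge(s+1))$. Let $i,j\le s$. Given $\mathcal F_{k-1}$, this pair takes the value $(i,j)$, and each of the values $(i,s+1)$ and $(s+1,i)$, with respective probabilities
$$\frac{W_{k-1}(i+j)}{n-k+1}\qquad\text{and}\qquad\frac{k-1-\sum_{b\le s+i}W_{k-1}(b)}{n-k+1}.$$
By Lemma 1(c), the expected total variation distance between its conditional and unconditional laws is $O\bigl(s^2k/(\sqrt n\,(n-k+1))\bigr)$. Since $|\xi_k|^2\ll n/k^2$, the sum in (d) is
$$\ll s^2\sqrt n\sum_k\frac1{k(n-k+1)}\ll \frac{s^2\log n}{\sqrt n}.\qquad∎$$

We record some properties of the weights $v_{k,r}$. For $r'\le r$, comparison with an integral gives
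$$K(r,r'):=\sum_kv_{k,r}v_{k,r'}\ll r^{-3/4}r'^{-1/4}.$$
By symmetry of $K$ it follows that $\sum_{r'}K(r,r')r'^{-1/2}\ll r^{-1/2}$. Schur's test and direct summation now yield
$$\sum_k\Bigl(\sum_r|\theta_r|v_{k,r}\Bigr)^2\ll|\theta|^2,\qquad \sum_{r,r'\le s}K(r,r')^2\ll\log(2s),\qquad \sum_{r\le s}v_{k,r}^2\ll\frac1k\wedge\sqrt{\frac s{nk}}. \tag{5}$$

The next lemma explains the constant $\kappa$.

**Lemma 4.** *If $\sqrt n\le m\le n/(s\log n)^2$, then*
$$\sum_{r\le s}\Bigl(\sum_{k>m}\mathbb V(\xi_{k,r})-8\log\frac{2n}{\kappa rm}\Bigr)^2\ll1.$$

*Proof.* Fu's variance formula [8] states that for $r<n/2$
$$\mathbb V(\mathcal L^{n,r})=\frac{8n}{(n-r)(n-r-1)}\sum_{i=r+1}^n\frac1i-\frac8{n-r-1}.$$
(The version printed in [3] lacks a factor 4; compare the case $r=1$ in [11].) For $r\le s$ it gives $n\mathbb V(\mathcal L^{n,r})=8\log(n/r)-8+O(1/r)$.

By Lemma 1, $\mathbb EW_k(r)^2=\frac{k(k-1)}n(1+O(x))+O(k^4e^{-2x}/n^2)$. Therefore
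$$n\mathbb V(\mathcal L^{n,r})-n\mathbb V(L^{n,r})=\sum_k\frac{4n\,\mathbb EW_k(r)^2}{k^2(k-1)^2}=4+O(1/r).$$
By (3) and Lemma 3(d), the vectors $(n\mathbb V(L^{n,r}))_{r\le s}$ and $(\sum_k\mathbb V(\xi_{k,r}))_{r\le s}$ are at Euclidean distance $O(1)$. By Lemma 3(b),
$$\sum_{k\le m}\mathbb V(\xi_{k,r})=8\log m+8\gamma+O(1/r).$$
The claim follows by subtraction, because $8\log(\kappa/2)=8\gamma+12$. ∎

## 3. The coupling

Let $s\le n^{1/4-\varepsilon}$, and put
$$m=\lceil n^{(1+\varepsilon)/2}\rceil,\qquad \omega=\frac{m^2}n,\qquad z=a_{m+1}=\frac{2\sqrt n}m,\qquad \delta=n^{-\varepsilon/2}.$$
Then Lemma 4 applies, and
$$\frac{(s\omega)^2}m\ll\delta,\qquad\frac{s^2\log^3n}{\sqrt n}\ll\delta. \tag{6}$$
Until the end of the proof of Theorem 2, vectors such as $W_k$, $\Delta_k$ and $\mu$ have coordinates $r=1,\dots,s$.

Let $H=\sqrt n\sum_{k>m}W_kX_k$ be the contribution of the part of the tree near the leaves. Let $\tau_{r,i}$ be independent variables, independent of the coalescent, with $\mathbb P(\tau_{r,i}>t)=(1+mt/2)^{-2}$. They will replace the remaining lifetimes of the small blocks present at level $m$.

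**Lemma 5.** *(a) The vector $W_m$ is within total variation distance $O(\delta)$ of $s$ independent Poisson variables with mean $\omega$.*

*(b) The vector $S_{n,s}$ is within total variation distance $O(\delta)$ of the vector $S'$ with coordinates*
$$S'_r=\sqrt n\sum_{i\le W_m(r)}\tau_{r,i}+H_r-\sqrt n\,\mu_r.$$

*Proof.* (a) Let $w\in\mathbb N_0^s$ with $j=\sum_r w_r\le2s\omega$, and put $n'=n-\sum_r rw_r-s(m-j)$. Counting compositions gives
$$\mathbb P(W_m=w)=\frac{(m)_j}{\prod_r w_r!}\cdot\frac{\binom{n'-1}{m-j-1}}{\binom{n-1}{m-1}}=\frac1{\prod_r w_r!}\cdot\frac{(m)_j(m-1)_j}{(n-m+j)_j}\cdot\prod_{i=1}^{m-j-1}\Bigl(1-\frac{n-n'}{n-i}\Bigr).$$
The middle factor is $\omega^j\exp O(j^2/m+jm/n)$. Since $s(m-j)\le n-n'\le sm$, the logarithm of the last factor is $-s\omega(1+O(s\omega/m))$. By (6),
$$\mathbb P(W_m=w)=e^{O(\delta)}\prod_r \frac{e^{-\omega}\omega^{w_r}}{w_r!}.$$
Under the Poisson law the event $j>2s\omega$ has probability at most $1/\omega\le\delta$. This proves (a).

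(b) Condition on the unordered block sizes at all levels $k\ge m$ and on the $X_k$ with $k>m$. The blocks at level $m$ then perform an $m$-coalescent. Call them *small* if their size is at most $s$, and *large* otherwise. By (a) we may assume that there are $j\le2s\omega$ small blocks.

First run the coalescent of the large blocks, and let $N_t$ be its number of blocks at time $t$. Given $N$, assign to the small blocks independent absorption times with hazard rate $N_t$. Also give each pair of small blocks an independent exponential clock of rate 1. This describes the coalescent until a clock rings for two blocks that are both unabsorbed. If that never happens, the length of order $r$ at levels $k\le m$ is the sum of the absorption times of the blocks of size $r$.

The $\tau_{r,i}$ have hazard rate $h_t=m/(1+mt/2)$, which satisfies $h'=-h^2/2$ and $\exp(-\frac12\int_0^th)=h_t/m$. Let $\mathcal A$ be the Hellinger affinity of the laws with hazard rates $N_t$ and $h_t$. As $N_t\ge1$,
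$$1-\mathcal A=\frac12\int_0^\infty\bigl(\sqrt{N_t}-\sqrt{h_t}\bigr)^2e^{-\frac12\int_0^t(N+h)}\,dt\le\frac1{2m}\int_0^\infty(N_t-h_t)^2e^{-t/2}\,dt.$$

By Jensen's inequality $(\mathbb EN_t)'\le-\frac12(\mathbb EN_t-1)^2$, and so $\mathbb EN_t\le1+h_t$. Put $G=N-h$ and $F(t)=\mathbb EG_t^2$. The forward equation gives
$$F'=\mathbb E\Bigl[-G^2(N+h)+GN+\binom N2\Bigr]\le-hF+\mathbb E\Bigl[N\Bigl(-G^2+\frac{3G}2+\frac h2\Bigr)\Bigr]\le-hF+(1+h)^2.$$
Hence $(F/h^2)'\le(1+1/h)^2\le(2+t)^2$. Since $F(0)=j^2$ and $th_t\le2$, we get
$$F(t)\le h_t^2j^2/m^2+2h_t(2+t)^2.$$
Consequently $\mathbb E(1-\mathcal A)\ll j^2/m^2+(\log m)/m$.

The $j$ absorption times can therefore be coupled to agree with the $\tau_{r,i}$, except with probability at most
$$\mathbb E\sqrt{2j(1-\mathcal A)}\ll m^{-1/4}\sqrt{\log m}\ll\delta.$$
The probability that some pair's clock rings before both of the corresponding $\tau_{r,i}$ is at most $j^2\mathbb E\tau_{1,1}=2j^2/m\ll\delta$. ∎

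For $w\in\mathbb N_0^s$ define the vector $A^w$ by
$$A^w_r=\sum_{i\le w_r}\bigl(\sqrt n\,\tau_{r,i}+z\bigr)-\frac{4m}{\sqrt n}.$$
Each summand exceeds $y\ge z$ with probability $z^2/y^2$, and $z^2\omega=4$. So if the $w_r$ are independent Poisson variables with mean $\omega$, then the $A_r^w$ are independent centred compound Poisson variables with Lévy measure $8y^{-3}dy$ on $(z,\infty)$.

We claim that
$$S'=A^{W_m}+R+Q,\qquad\text{where } R=H-\mathbb E_mH\ \text{ and }\ \mathbb E|Q|\ll\delta. \tag{7}$$
Here $Q_r=\mathbb E_mH_r-\sqrt n\mu_r-zW_m(r)+4m/\sqrt n$. By Lemma 1(a), both $\sqrt n\mu_r-\mathbb EH_r$ and $z\mathbb EW_m(r)$ equal $\frac{2m}{\sqrt n}(1+O(rm/n))$. Thus $\mathbb EQ_r\ll r\omega/\sqrt n$.

Next, (2) and the identities $\sum_bW_m(b)=m$ and $\sum_bbW_m(b)=n$ show that, up to an additive constant, $Q_r$ equals
$$(\alpha_{m,r}-a_m)W_m(r)+\sum_{b\le r}\bigl(\beta'_{m,r}(r+1-b)-2\beta_{m,r}\bigr)W_m(b).$$
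By Lemmas 1(c) and 2, its standard deviation is $O(r\sqrt\omega\log n/\sqrt n)$. Altogether $\mathbb E|Q|\ll s^{3/2}\omega\log n/\sqrt n\ll\delta$, which proves (7).

We now show that adding $A^w$ smooths test functions. Let $\mathcal U$ be the class of bounded $C^3$ functions $u$ on $\mathbb R^s$ with
$$|\nabla u|\le1,\qquad|\nabla^2u|\le\frac1{\log n},\qquad|\nabla^3u|\le1.$$
The proof uses Nummelin's splitting together with integration by parts, as in Bally and Caramellino [2]. We split on many dyadic scales at once, which gains the factor $1/\log n$.

**Lemma 6.** *Let $\min_rw_r\ge\omega/2$, and let $f:\mathbb R^s\to[0,1]$ be measurable. There is a function $u$ with values in $[0,1]$ such that $u/c\in\mathcal U$ and*
$$\sup_y|\mathbb Ef(y+A^w)-u(y)|\le c\delta,$$
*where $c$ depends only on $\varepsilon$.*

*Proof.* Fix a smooth probability density $\psi$ supported in $[1,2]$ with $\int\psi'^2/\psi<\infty$. For a suitable $c_0>0$,
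$$2y^{-3}\mathbf 1_{y\ge1}\ge\sum_{j\ge0}c_04^{-j}\cdot2^{-j}\psi(2^{-j}y).$$
So we may generate each summand of $A^w$ as follows. With probability $c_04^{-j}$ it has *type* $j$ and equals $b\Psi$, where $b=z2^j$ and $\Psi$ has density $\psi$. With the remaining probability it has no type.

Divide the summands of each coordinate into three groups of size at least $\omega/7$. Let $E$ be the event that every group contains at least $c_04^{-j}\omega/14$ summands of type $j$, for every $j$ with $4^j\le\sqrt\omega$. By Chernoff's bound $\mathbb P(E^c)\ll\delta$. On $E$, the typed summands $b_i\Psi_i$ of any one group satisfy
$$\sum_ib_i^2\gg z^2\omega\log\omega\gg\log n.$$

Condition on the types, assuming $E$, and on the values of the summands without type. For group $g\in\{1,2,3\}$ of coordinate $r$ put
$$T^g_r=-\frac{\sum_ib_i\,(\psi'/\psi)(\Psi_i)}{\sum_ib_i^2}.$$
Under this conditioning the $T_r^g$ are independent and centred, with variances $O(1/\log n)$. Moreover $A^w$ has a smooth, compactly supported density. Integrating by parts, with a different group for each derivative, gives for $p\le3$
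$$\partial_{r_1}\cdots\partial_{r_p}\mathbb Ef(y+A^w)=\mathbb E\bigl[f(y+A^w)\,T^1_{r_1}\cdots T^p_{r_p}\bigr].$$
The products $T^1_{r_1}\cdots T^p_{r_p}$ are orthogonal for distinct $(r_1,\dots,r_p)$. By Bessel's inequality, the tensor of $p$th derivatives has norm $O((\log n)^{-p/2})$. Averaging over the conditioning shows that $u(y)=\mathbb E(f(y+A^w);E)$ has the required properties. ∎

## 4. Proofs of the theorems

It remains to replace the vector $R$ in (7). Let $Y'$ be independent of everything so far, with independent centred compound Poisson coordinates. The $r$th coordinate has Lévy measure $8y^{-3}dy$ on $(\kappa r/\sqrt n,z]$.

**Proposition 1.** *If $u\in\mathcal U$ is chosen as a function of $W_m$, then*
$$\mathbb Eu(R)-\mathbb Eu(Y')\ll\frac{\sqrt{\log(2s)}}{\log n}.$$

*Proof.* For $u\in\mathcal U$, let $\rho_u(b)$ be the remainder of the second-order Taylor expansion of $u(b)$ at $0$. Then
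$$|\rho_u(b)|\le|b|^3,\qquad|\rho_u(b)-\rho_u(b')|\le|b-b'|\,(|b|^2+|b'|^2). \tag{8}$$
Let $Z^0,Z^1$ be centred infinitely divisible vectors with finite third moments, covariance matrices $C^0,C^1$ and Lévy measures $\nu^0,\nu^1$. Then
$$|\mathbb Eu(Z^1)-\mathbb Eu(Z^0)|\le\frac{|C^1-C^0|}{\log n}+\sup_{\tilde u\in\mathcal U}\Bigl|\int\rho_{\tilde u}\,d(\nu^1-\nu^0)\Bigr|. \tag{9}$$
To see this, embed the two vectors in independent Lévy processes and differentiate $\mathbb Eu(Z^1_t+Z^0_{1-t})$ in $t$. The generators at a point $y$ are $\frac12\langle C^i,\nabla^2u(y)\rangle+\int\rho_{u(y+\cdot)}\,d\nu^i$, which gives (9).

*Step 1: the exponential times.* Write $R=\sum_{k>m}\Delta_k+R'+R''$, where
$$R'=\sqrt n\sum_{k>m}(\mathbb EW_k)(X_k-\mathbb EX_k),\qquad R''=\sqrt n\sum_{k>m}(W_k-\mathbb EW_k)(X_k-\mathbb EX_k).$$
By Lemma 1(c), $\mathbb E|R''|^2\ll s/m\le\delta^2$.

The vector $R'$ is infinitely divisible and independent of the cuts, and $\sqrt n\,\mathbb EW_k(r)\,\mathbb EX_k\ll v_{k,r}$. By (5), its covariance matrix has norm $O(\sqrt{\log(2s)})$, and its Lévy measure has third absolute moment $\ll\sum_{k>m}k^{-3/2}\ll\delta$. Applying (9) conditionally on the cuts, we may discard both $R'$ and $R''$.

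*Step 2: replacing the martingale differences.* Put $m'=\lfloor n/(2s)\rfloor$. We introduce independent vectors $\tilde\Delta_k$, independent of the cuts.

- For $k>m'$, the vector $\tilde\Delta_k$ is centred normal with covariance matrix ${\rm Cov}(\xi_k)$.
- For $m<k\le m'$, we set $\tilde\Delta_{k,r}=a_k(\Pi_{k,r}-\pi_{k,r})$, where the $\Pi_{k,r}$ are independent Poisson variables with means $\pi_{k,r}=\mathbb V(\xi_{k,r})/a_k^2$.

By Lemma 3(b),
$$\pi_{k,r}\ll\frac kn,\qquad\pi_{k,r}=\frac{2(k-1)}n+O\Bigl(\frac{sk^2\log^2n}{n^2}\Bigr). \tag{10}$$

Let $u_k(b)$ be the average of $u\bigl(\sum_{m<l<k}\Delta_l+b+\sum_{l>k}\tilde\Delta_l\bigr)$ over the $\tilde\Delta_l$. This is an $\mathcal F_{k-1}$-measurable element of $\mathcal U$. Write $\rho_k=\rho_{u_k}$. Telescoping and Taylor expansion bound $\bigl|\mathbb Eu(\sum_{k>m}\Delta_k)-\mathbb Eu(\sum_{k>m}\tilde\Delta_k)\bigr|$ by
$$\frac1{\log n}\sum_{k>m}\mathbb E\bigl|{\rm Cov}(\xi_k\mid\mathcal F_{k-1})-{\rm Cov}(\tilde\Delta_k)\bigr|+\sum_{k>m}\bigl|\mathbb E\rho_k(\Delta_k)-\mathbb E\rho_k(\tilde\Delta_k)\bigr|. \tag{11}$$

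For $k\le m'$, the matrix ${\rm Cov}(\tilde\Delta_k)$ is the diagonal part of ${\rm Cov}(\xi_k)$. By Lemma 3(a), (d) and (5), the first sum in (11) is
$$\ll\delta+\sum_{k\le m'}\sqrt{s/(nk)}\ll1.$$
In the second sum, the terms with $k>m'$ contribute $\ll\sum_{k>m'}a_k^3\ll s^2/\sqrt n$.

Now let $m<k\le m'$, and put $q=s\log n/\sqrt n$. Lemma 2 gives $|\xi_k-a_kB_k|\ll q$ unless both $J_k$ and $J_k'$ are at most $s$. The latter event has probability $O((sk/n)^2)$. In all cases $|\xi_k|\ll q+a_k\sum_{r\le s}B_{k,r}$, so $|\mathbb E_{k-1}\xi_k|\ll q$ by Lemma 3(c).

Outside the event just mentioned, $B_k$ is zero or one of the unit vectors $e_r$. Hence (8) gives
$$\mathbb E\Bigl|\rho_k(\Delta_k)-\sum_{r\le s}B_{k,r}\,\rho_k(a_ke_r)\Bigr|\ll q\Bigl(a_k^2\frac{sk}n+q^2\Bigr)+a_k^3\Bigl(\frac{sk}n\Bigr)^2\ll\frac{s^2\log n}{k\sqrt n}+q^3.$$
The same bound holds with $\tilde\Delta_k,\Pi_{k,r}$ in place of $\Delta_k,B_{k,r}$. Indeed $|\tilde\Delta_k-a_k\Pi_k|\ll q$, and the total $\Sigma=\sum_r\Pi_{k,r}$ satisfies $\mathbb E\Sigma\ll sk/n$ and $\mathbb E(\Sigma^3;\Sigma\ge2)\ll(sk/n)^2$.

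Finally, by Lemma 3(c) and (10),
$$\mathbb E\sum_{r\le s}(B_{k,r}-\Pi_{k,r})\,\rho_k(a_ke_r)\ll a_k^3\sum_{r\le s}\mathbb E|\mathbb E_{k-1}B_{k,r}-\pi_{k,r}|\ll\frac{s^2\log^2n}{k\sqrt n}.$$
Summed over $k\le m'$, these errors are $O(s^2\log^3n/\sqrt n)$. By (6), the expression (11) is $O(1/\log n)$.

*Step 3: comparison with $Y'$.* We apply (9) to $\sum_{k>m}\tilde\Delta_k$ and $Y'$. Since $\mathbb V(Y'_r)=8\log(2n/(\kappa rm))$, Lemma 4 shows that the diagonals of the two covariance matrices are at distance $O(1)$. The off-diagonal entries are $O(K(r,r'))$. By (5), the matrices are at distance $O(\sqrt{\log(2s)})$.

Both Lévy measures are carried by the coordinate axes. The measure $8y^{-3}dy$ gives mass $(2k-1)/n$ to the interval $(a_{k+1},a_k]$, whose length is $a_k/k$. For $m<k\le m'$ and $\tilde u\in\mathcal U$, it follows from (8), (10) and $k^2\ge n$ that
$$\pi_{k,r}\,\rho_{\tilde u}(a_ke_r)-\int_{a_{k+1}}^{a_k}\rho_{\tilde u}(ye_r)\frac{8\,dy}{y^3}\ll a_k^3\Bigl(\frac{sk^2\log^2n}{n^2}+\frac1n\Bigr)\ll\frac{s\log^2n}{k\sqrt n}.$$
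These intervals make up $(a_{m'+1},z]$. Both $a_{m'+1}$ and $\kappa r/\sqrt n$ are $O(s/\sqrt n)$, so changing the lower endpoint costs $O(s/\sqrt n)$ per coordinate. Summing over $k$ and $r$ shows that the supremum in (9) is $O(\delta)$. ∎

**Proof of Theorem 2.** Let $f:\mathbb R^s\to[0,1]$ be measurable. Let $u_w$ be the function from Lemma 6, with $u_w=0$ if $\min_r w_r<\omega/2$. By Lemma 5(a) and Chernoff's bound, $\mathbb P(\min_rW_m(r)<\omega/2)\ll\delta$. Lemma 5(b), Lemma 6 and (7) give
$$\mathbb Ef(S_{n,s})=\mathbb Eu_{W_m}(R+Q)+O(\delta)=\mathbb Eu_{W_m}(R)+O(\delta).$$
By Proposition 1 we may replace $R$ by $Y'$ at a cost of $O(\sqrt{\log(2s)}/\log n)$. Lemmas 6 and 5(a) then give
$$\mathbb Eu_{W_m}(Y')=\mathbb Ef(A^{W_m}+Y')+O(\delta)=\mathbb Ef(A^w+Y')+O(\delta),$$
where now the $w_r$ are independent Poisson variables with mean $\omega$. The vector $A^w+Y'$ has the law of $Y=(Y_1,\dots,Y_s)$. ∎

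**Proof of Theorem 1.** Write $\ell=\log n$, take $\varepsilon=1/8$, and first let $s\le\ell^2$. The representation $Y=A^w+Y'$ and Lemma 6 show that $d_{\rm TV}(Y+y,Y)\ll\delta+|y|$ for $y\in\mathbb R^s$. Put
$$Z=\frac Y{2\sqrt\ell}+\ell^{-2}G,$$
where $G$ is an independent standard normal vector. By Theorem 2,
$$d_{\rm TV}\Bigl(\frac{S_{n,s}}{2\sqrt\ell},Z\Bigr)\ll\frac{\sqrt{\log(2s)}}\ell+\frac{\sqrt s}{\ell^{3/2}}=o(1). \tag{12}$$

*The density of a coordinate.* All estimates are uniform in $r\le\ell^2$. The Lévy measure of $Z_r$ is $\frac2\ell w^{-3}dw$ on $(b,\infty)$, where $b=\kappa r/(2\sqrt{n\ell})$. Its characteristic exponent is therefore
$$\Lambda(t)=-\frac{\sigma_r^2t^2}2+\frac{\chi(t)}\ell+O(b|t|^3),$$
where
$$\sigma_r^2=\frac2\ell\log\frac1b+\ell^{-4}=1+\frac{\log\ell-2\log r+O(1)}\ell$$
and
$$\chi(t)=2\int_0^\infty\Bigl(e^{itw}-1-itw+\frac{t^2w^2}2\mathbf 1_{w\le1}\Bigr)\frac{dw}{w^3}\ll|t|+|t|^3.$$

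For $|t|\le\ell^3$, the inequality $1-\cos y\ge y^2/3$ on $[-1,1]$ gives
$${\rm Re}\,\Lambda(t)\le-\frac{2t^2}{3\ell}\log\frac1{b\ell^3}\le-\frac{t^2}4.$$
For all $t$ we have ${\rm Re}\,\Lambda(t)\le-t^2/(2\ell^4)$. So the range $|t|>\log\ell$ contributes $O(\ell^{-2})$ to the Fourier inversion integral. For $|t|\le\log\ell$,
$$e^{\Lambda(t)}=e^{-t^2/2}\Bigl(1-\frac{(\sigma_r^2-1)t^2}2+\frac{\chi(t)}\ell+O\Bigl(\frac{\log^6\ell}{\ell^2}\Bigr)\Bigr).$$

Let $\varphi$ be the standard normal density. We conclude that the density $f_r$ of $Z_r$ satisfies, uniformly in $y$,
$$f_r(y)=\varphi(y)+\frac{\sigma_r^2-1}2\varphi''(y)+\frac{g(y)}\ell+O(\ell^{-3/2}), \tag{13}$$
where
$$g(y)=2\int_0^\infty\Bigl(\varphi(y-w)-\varphi(y)+w\varphi'(y)-\frac{w^2}2\varphi''(y)\mathbf 1_{w\le1}\Bigr)\frac{dw}{w^3}.$$
The function $g$ is bounded and has integral zero. As $|y|\to\infty$, it equals $2\int_{|y|/2}^\infty\varphi(y-w)w^{-3}dw$ up to an exponentially small error. Hence $y^3g(y)$ tends to $2$ as $y\to\infty$ and to $0$ as $y\to-\infty$.

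*Tails and centre.* Define $y_n>1$ by $\varphi(y_n)=1/(\ell y_n^2)$. Then $y_n^2\sim2\log\ell$, and
$$\mathbb P(|G_r|>y_n)\le\frac2{\ell y_n^3}=o\Bigl(\frac1{\ell\log\ell}\Bigr).$$
Integrate (13) over $[-ay_n,ay_n]$, for a fixed $a\ge1$. Since $g$ has integral zero, this gives
$$\mathbb P(|Z_r|>ay_n)=\frac{1+o(1)}{2a^2\,\ell\log\ell}. \tag{14}$$
Also $g(y)\ll(1+|y|)^{-3}$, and $(1+y)^{-6}/\varphi(y)$ is eventually increasing. So (13) yields
$$\int_{-y_n}^{y_n}\frac{(f_r-\varphi)^2}\varphi\ll\frac{\log^2\ell}{\ell^2}+\frac1{\ell^2y_n^5\,\varphi(y_n)}+\frac{y_n}{\ell^3\varphi(y_n)}=o\Bigl(\frac1{\ell\log\ell}\Bigr). \tag{15}$$

*The distance.* Let $s\le C\ell\log\ell$ with $C$ fixed, and let $\Gamma=[-y_n,y_n]^s$. Conditioned to lie in $\Gamma$, both $Z$ and $G$ still have independent coordinates. By (15), corresponding coordinates are at squared Hellinger distance $o(1/(\ell\log\ell))$. This quantity is subadditive over products, so the two conditioned laws are at total variation distance $o(1)$.

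The law of $Z$ is at distance exactly $\mathbb P(Z\notin\Gamma)$ from its conditioned version, while $\mathbb P(G\notin\Gamma)\to0$. By (12) and (14),
$$d_{n,s}=\mathbb P(Z\notin\Gamma)+o(1)=1-\exp\Bigl(-\frac s{2\ell\log\ell}\Bigr)+o(1).$$
Since $d_{n,s}$ is nondecreasing in $s$ and $C$ is arbitrary, this holds uniformly in $s<n$.

Suppose next that $s\ge C\ell\log\ell$ along a subsequence, for some $C>0$, and that some normal vectors approximate $S_{n,s}/(2\sqrt\ell)$ in total variation. Keep only the first $\lfloor C\ell\log\ell\rfloor$ coordinates. By (12), (14) and (15), the approximating coordinates have means $o(1)$ and variances $1+o(1)$, uniformly. A union bound shows that they all lie in $[-2y_n,2y_n]$ with probability tending to 1. By (14), the corresponding probability for $Z$ tends to $e^{-C/8}$. This is a contradiction.

Finally, for fixed $r$, (13) and (14) give
$$\int|f_r-\varphi|=\frac{\log\ell}{2\ell}\int|\varphi''|+O(1/\ell).$$
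The distance between $Z$ and $G$ lies between that of the first coordinates and the sum over all coordinates. Together with (12), this gives the exact order for fixed $s$. ∎

**Proof of Theorem 3.** Put $k_r=2+\sqrt n\,|\theta_r|$. Since $\sum_r|\theta_r|\le\sqrt n$,
$$\sum_r\frac{|\theta_r|k_r}{\sqrt n}\le3. \tag{16}$$

First consider
$$\sqrt n\sum_r\theta_r(\mathcal L^{n,r}-L^{n,r})=\sqrt n\sum_{k,r}\theta_rW_k(r)(X_k-\mathbb EX_k).$$
By Lemma 1(a) and (16), the terms with $k\le k_r$ have total $L^1$-norm $O(1)$. By Lemma 1(b) and (5), the sum of the other terms has second moment
$$\ll\sum_kk^{-2}+\sum_k\Bigl(\sum_r|\theta_r|v_{k,r}\Bigr)^2\ll1.$$
By (3), it therefore suffices to treat $\sum_{k,r}\theta_r\Delta_{k,r}$.

Call the pair $(k,r)$ *active* if $k_r<k\le n/(2r)$, and write
$$\xi_{k,r}=\alpha_{k,r}B_{k,r}\mathbf 1_{k\le k_r}+a_kB_{k,r}\mathbf 1_{(k,r)\text{ active}}+\xi'_{k,r}.$$
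Since $\mathbb E\,\alpha_{k,r}B_{k,r}\ll n^{-1/2}$, the first term contributes $O(1)$ in $L^1$, by (16).

The last term satisfies $|\xi'_{k,r}|\le\hat\xi_{k,r}$ and $\xi'_{2,r}=\eta_{2,r}$. By Lemma 2, the square of the coefficient of $B_{k,r}$ in $\xi'_{k,r}$ is $O(a_k^2x)$. Hence Lemma 1(a), Lemma 3(a) and (4) give
$$\mathbb E|\xi'_{k,r}\xi'_{k,r'}|\ll v_{k,r}v_{k,r'}+\frac rne^{-x}\mathbf 1_{r=r'}.$$
Now use (5), the bound $\sum_k\frac rne^{-rk/n}\le1$ and the orthogonality of martingale differences. They show that this term contributes $O(1)$ in $L^2$.

We are left with the martingale $\sum_k(U_k-\mathbb E_{k-1}U_k)$, where
$$U_k=a_k\sum_{r:\,(k,r)\text{ active}}\theta_rB_{k,r}.$$
By the choice of $k_r$ we have $|U_k|\le4$.

For active pairs $v_{k,r}\gg n^{-1/2}$. By Lemmas 3(c) and 1(b), both $(\mathbb E_{k-1}U_k)^2$ and the cross term between $J_k$ and $J_k'$ in $U_k^2$ have $L^1$-norm $\ll(\sum_r|\theta_r|v_{k,r})^2$. By (5), these bounds sum to $O(1)$. Using Lemma 3(c) again, we obtain, up to errors that are $O(1)$ in $L^1$,
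$$\sum_k\mathbb V(U_k\mid\mathcal F_{k-1})=\sum_{(k,r)\text{ active}}\theta_r^2a_k^2\,\mathbb E_{k-1}B_{k,r}=\sum_{(k,r)\text{ active}}\frac{8\theta_r^2}{k-1}=8\sum_r\theta_r^2\log^+\frac n{rk_r}.$$
The last sum differs from $V(\theta)$ by at most
$$8\sum_{r:\,\theta_r\neq0}\theta_r^2\log\Bigl(1+\frac2{\sqrt n|\theta_r|}\Bigr)\le16.$$

After division by $\sqrt{V(\theta)}$, the increments thus tend to zero uniformly, and the sum of their conditional variances tends to 1 in probability. These two conditions imply convergence to $N(0,1)$, by the martingale central limit theorem [9, Section 3.2]. ∎

**Proof of Corollary 1.** (a) Let $\ell_i=\log(n/r_i^2)$, and let $t\in\mathbb R^d$ be a unit vector. Put $\sigma^2=\sum_it_i^2/\ell_i$, which tends to zero. Take $\theta_{r_i}=t_i/(\sigma\sqrt{\ell_i})$ and $\theta_r=0$ for all other $r$. Then $0\le V(\theta)-4/\sigma^2\le4\log d$. Theorem 3 and the Cramér–Wold device give the convergence.

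For the converse, let $2\le r<n$. The number of branches of order $r$ is distributed as the number of fringe subtrees with $r-1$ nodes in a random binary search tree with $n-1$ nodes. Holmgren and Janson [10] show that this number is within total variation distance $O(1/r)$ of a Poisson variable with mean $2n/(r(r+1))$. If $r\gg\sqrt n$ along a subsequence, then $\mathbb P(\mathcal L^{n,r}=0)$ stays bounded away from zero there. This excludes a continuous limit law.

(b) Take $\theta_r=s^{-1/2}\mathbf 1_{r\le s}$ in Theorem 3. Then $V(\theta)=4\log(n/s)+O(1)$. ∎
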